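# Axiomatising Kleene algebra with intersection over binary relations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a complete axiomatisation of the equations valid for binary relations under $0,1,+,\cdot,\cap,{}^*$. It consists of Kleene algebra, distributive lattices, two equations and one schema. We prove that no finite set of sound first-order axioms suffices, with or without converse and the full relation. Finite axiomatisations do exist with auxiliary symbols. In particular, the whole positive calculus of relations with transitive closure is axiomatised by Kleene algebra, allegories, and pairing hypotheses on two fresh letters.

## 1. Introduction

Kleene algebra (KA) proves every equation between regular expressions that holds for binary relations [12]. The same has been achieved with tests [13], converse [8] and the full relation [18]. Pous, Rot and Wagemaker [17] combine such results by reductions in Kleene algebra with hypotheses. Their method requires new operations to be encoded by letters, and it does not reach the remaining positive operation, intersection.

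*Lattice terms* are built from letters by $0,1,+,\cdot,\cap,{}^*$. *Full terms* may also use converse ${}^\circ$ and the full relation $\top$. Products bind tighter than $\cap$, and $\cap$ binds tighter than $+$. A *relational algebra* is a set of binary relations closed under the operations considered, with their usual meaning. We write $\models e\le f$ if $e\le f$ holds in all relational algebras.

### Previous results

- Validity is decidable. This is due to Brunet and Pous for identity-free lattice terms [4], and to Nakamura for full terms [15].
- Doumane and Pous [6] gave a finite quasi-equational axiomatisation of the *identity-free* fragment, where $1$ is removed and star is replaced by transitive closure. To my knowledge this is the strongest relational completeness theorem with intersection and iteration. It is the one imported by the recent framework [14]. Brunet [3] treats language models, which satisfy different laws.
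- The star-free fragments $\{\cdot,\cap,1\}$ and $\{\cdot,\cap,1,{}^\circ\}$ have no finite equational basis [7, 9, 11]. This does not settle the problem with star: KA itself has no finite equational basis, but has a finite quasi-equational one.

Pous [16] leaves the axiomatisability of the full calculus open. Nakamura [15] records that "the finite axiomatizability is still an open problem for the equational theory of Kleene lattices (with additional operators) with respect to relations".

### New results

For lattice terms $k,e$, define $\rho_k(e)$ by

$$\rho_k(a)=a,\qquad \rho_k(0)=0,\qquad \rho_k(1)=1\cap k,$$
$$\rho_k(e+f)=\rho_k(e)+\rho_k(f),\qquad \rho_k(e\cap f)=\rho_k(e)\cap\rho_k(f),$$
$$\rho_k(ef)=\rho_{fk}(e)\,\rho_{ke}(f),\qquad \rho_k(e^*)=\rho_{e^*ke^*}(e)^*.$$

If $k$ leads from the end of $e$ back to its start, then every point visited by $e$ lies on a cycle. The term $\rho_k(e)$ records this cycle at each occurrence of $1$.

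The system **KL** consists of the axioms of KA, the distributive lattice axioms for $+$ and $\cap$, the equations

$$(1\cap x)y\cap z=(1\cap x)(y\cap z),\qquad y(1\cap x)\cap z=(y\cap z)(1\cap x)\tag{T}$$

(compare [1]), and the *rotation schema*

$$1\cap k\cap e\le\rho_k(e).\tag{Rot}$$

For example, (Rot) gives $1\cap xy\le x(1\cap yx)y$.

**Theorem A.** For lattice terms, $\models e\le f$ if and only if KL proves $e\le f$.

**Theorem B.** Take the signature of lattice terms, optionally extended by $\top$, by converse, or by both. No finite set of first-order sentences true in all relational algebras of this signature implies all their equations. In particular, there is no finite sound and complete set of quasi-equations.

The finite system **KAl** consists of KA, distributive lattices, $x\le\top$, and the allegory axioms [9]:

$$x^{\circ\circ}=x,\quad (xy)^\circ=y^\circ x^\circ,\quad (x\cap y)^\circ=x^\circ\cap y^\circ,\quad xy\cap z\le(x\cap zy^\circ)y.$$

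The last one is the *modular law*.

**Theorem C.**

1. An inequation between lattice terms is valid if and only if it follows from KAl and the axiom
$$x^*\cap y^\circ\le\bigl(x\cap(x^*yx^*)^\circ\bigr)^*.\tag{M}$$
2. An inequation between full terms not containing the letters $\mathsf p,\mathsf q$ is valid if and only if it follows in KAl from the hypotheses
$$\mathsf p^\circ\mathsf p\le1\le\mathsf p\mathsf p^\circ,\qquad \mathsf q^\circ\mathsf q\le1\le\mathsf q\mathsf q^\circ,\qquad \mathsf p^\circ\mathsf q=\top.\tag{P}$$

Section 6 adds Boolean tests. It also shows that KA together with all star-free laws is incomplete for full terms. Notation introduced inside a proof section is local to that section.

## 2. Preliminaries

We use Kozen's theorem [12]: regular expressions denoting the same language are provably equal in KA.

A *structure* is a nonempty directed graph with edges labelled by letters. A term $e$ denotes a relation $e^M$ in each structure $M$.

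A lattice term also has a set of finite *graphs*, each with an input and an output. A letter gives a single edge, $1$ gives a single vertex, and $0$ gives no graph. Sum is union of sets of graphs. Product is series composition, $\cap$ is parallel composition, and star is iterated series composition.

By induction on $e$, we have $(u,v)\in e^M$ exactly when some graph of $e$ maps homomorphically to $M$, sending input to $u$ and output to $v$ [2, 4]. Thus $\models e\le f$ exactly when $f$ relates input to output in every graph of $e$. Another induction shows that a term without graphs is provably $0$ in KL.

The following are standard consequences of the allegory axioms [9]: the equations (T), the equation $1\cap x=1\cap x^\circ$, and

$$xy\cap z\le(x\cap zy^\circ)(y\cap x^\circ z).\tag{1}$$

**Lemma 1.** KAl with (M) is sound and proves (Rot). Hence KL is sound, and Theorem A implies Theorem C(1).

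*Proof.* Suppose an $x$-path is closed into a cycle by a $y$-edge. Then $x^*yx^*$ leads from the end of each edge of the path to its start. So (M) is valid.

We prove $e\cap k^\circ\le\rho_k(e)$ by induction on $e$. For $1$, use $1\cap k^\circ=1\cap k$. For products, (1) gives
$$ef\cap k^\circ\le(e\cap(fk)^\circ)(f\cap(ke)^\circ).$$
For stars use (M). The other cases are immediate. Finally, $1\cap k\le k^\circ$. ∎

## 3. Proof of Theorem A

Here $\vdash$ means provability in KL. We remove the intersections of $f$ one at a time. Each step adds new letters to $e$ that record which regular properties hold along its parts. This is a reduction in the spirit of [17].

### 3.1 Normal forms

Define *tests* and *arcs* simultaneously.

- A test is $1$, or $1\cap p$ for an arc $p$.
- An arc is a letter, an intersection of two arcs, or a *chain*.
- A chain is a regular expression whose letters stand for previously constructed arcs and tests. Each of its words must alternate between arcs and tests, and must begin and end with an arc.

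**Lemma 2.** Every lattice term is provably a finite sum of terms $t$ and $tpt'$, where $t,t'$ are tests and $p$ is an arc.

*Proof.* By (T), we have $tt'=t\cap t'$ for terms below $1$. So tests are closed under products and intersections, up to provable equality.

Use induction on the term. Constants, letters and sums are immediate. For products and intersections, distribute over sums and use
$$(tpt')(uqu')=t\,(p(t'u)q)\,u',$$
$$tpt'\cap uqu'=tu\,(p\cap q)\,t'u',\qquad t\cap uqu'=tuu'(1\cap q).$$
The last two equations follow from (T).

Under a star, summands below $1$ can be dropped. Kozen's theorem then gives
$$\Bigl(\sum_i t_ip_it_i'\Bigr)^*=1+\sum_{i,j}t_i\,r_{ij}\,t_j',$$
where $r_{ij}$ is a chain for the words $p_{i_1}(t'_{i_1}t_{i_2})p_{i_2}\cdots p_{i_n}$ with $n\ge1$, $i_1=i$ and $i_n=j$. ∎

Let $e$ be of the form $t$ or $tpt'$. A graph $G$ of $e$ has a parse tree whose root has one or three children. The children of a chain are the arcs and tests of the chosen word.

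Call the non-root nodes *pieces*. The *ends* of a piece are the images in $G$ of its input and output, and they may coincide. Its other vertices are *interior*. A *traversal* of a piece is a directed walk from input to output in the piece's own graph. The construction gives three facts.

- **(G1)** In an arc's own graph, input and output are distinct. No edge enters the input or leaves the output.
- **(G2)** Interior vertices of a piece meet only edges of that piece.
- **(G3)** Every vertex $w$ of $G$ is the end of exactly one test piece. Edges leaving $w$ lie in this test or in its next sibling $w^+$. Edges entering $w$ lie in this test or in its previous sibling $w^-$. At the root, these siblings may be absent.

**Lemma 3 (synchronisation).** Any two directed walks from $u$ to $v$ in $G$ can be cut into equally many segments, so that corresponding segments are either closed walks at the same vertex, possibly empty, or traversals of the same arc piece.

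*Proof.* Use induction on the total length. The case $u=v$ is trivial. If one walk revisits $u$, cut off an initial closed walk and pair it with the empty walk. Treat repeated visits to $v$ in the same way. We may thus assume that neither walk visits $u$ or $v$ in between.

Define the depth of a vertex as the depth of its test in the parse tree. Suppose $u$ is at least as deep as $v$. Then $v$ is interior neither to the test of $u$ nor to $u^+$.

A walk starting with an edge of that test would revisit $u$ before reaching $v$. So both walks start in $u^+$. By (G1) and (G2), both begin with a traversal of $u^+$. Cut these traversals off and apply the induction hypothesis.

If $v$ is deeper than $u$, argue symmetrically with $v^-$. ∎

### 3.2 Types

Let $\Sigma$ be a finite alphabet containing the letters in use. Fix a morphism $\mu:\Sigma^*\to S$ to a finite monoid, and let $A_s$ be a regular expression for $\mu^{-1}(s)$. For $R\subseteq S$, write $R^*$ for the submonoid generated by $R$, and put
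$$[R]=\Sigma^*\cap\bigcap_{s\in R}A_s.$$

The following are provable:
$$1\le[\{1\}],\qquad a\le[\{\mu a\}],\qquad [R][R']\le[RR'],$$
$$[R]\cap[R']=[R\cup R'],\qquad 1\cap[R]\le[R^*].\tag{2}$$
They follow from Kozen's theorem, which gives $A_sA_{s'}\le A_{ss'}$. The last one also uses that $1\cap[R]$ equals each of its positive powers.

**Lemma 4.** Let $r$ be a regular expression and $\eta$ a substitution with $\vdash\eta(\xi)\le[R_\xi]$ for each letter $\xi$. Then $\eta(r)$ is provably below the sum of the finitely many terms $[R_{\xi_1}\cdots R_{\xi_n}]$, where $\xi_1\cdots\xi_n$ ranges over the words of $r$.

*Proof.* Use induction on $r$ and (2). The sum $d$ associated with $r^*$ satisfies $1+\eta(r)d\le d$, so star induction applies. ∎

The *value* of a walk is the image of its label under $\mu$. Let $W(u,v)$ be the set of values of walks from $u$ to $v$ in $G$.

The *type* of a piece is the set of values of its traversals. By (G1), types combine as follows.

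- The type of $p\cap q$ is the union of the two types.
- The type of $1\cap p$ is the submonoid generated by the type of $p$.
- The type of a sequence of consecutive siblings is the product of their types.

### 3.3 Annotation

Take a new letter $c_R$ for every $R\subseteq S$, and let $\sigma$ be the substitution $c_R\mapsto[R]$.

For an arc or test $x$ and sets $F,K\subseteq S$, we define two terms. The term $x_F$ selects the graphs of $x$ of type $F$. The term $x_F^K$ also annotates them, assuming that $K$ describes the walks leading back from output to input. Put $\Lambda=(F\cup K)^*$.

| $x$ | $x_F$ | $x_F^K$ |
|---|---|---|
| $a$ | $a$ if $F=\{\mu a\}$, else $0$ | $c_F\cap x_F$ |
| $p\cap q$ | $\sum_{E\cup E'=F}p_E\cap q_{E'}$ | $c_F\cap\sum_{E\cup E'=F}(p^K_E\cap q^K_{E'})$ |
| $1$ | $1$ if $F=\{1\}$, else $0$ | $c_\Lambda\cap x_F$ |
| $1\cap p$ | $1\cap\sum_{E^*=F}p_E$ | $c_\Lambda\cap1\cap\sum_{E^*=F}p_E^\Lambda$ |

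Now let $x$ be a chain. For each of its words $x_1\cdots x_n$ and all sets $E_1,\dots,E_n\subseteq S$ with product $F$, form the word whose $i$th letter is
$$(E_1\cdots E_{i-1},\ x_i,\ E_i,\ E_{i+1}\cdots E_n).$$
These words form a regular language, since the subsets of $S$ form a finite monoid. Choose an expression $r_F$ for it that either is $0$ or contains no $0$. Set
$$x_F=r_F[(U,y,E,V)\mapsto y_E],\qquad x_F^K=c_F\cap r_F[(U,y,E,V)\mapsto y_E^{VKU}].$$

By induction, every graph of $x_F$ is a graph of $x$ of type $F$. The same holds for $x_F^K$ after erasing the new edges.

Let $e'$ be obtained from $e$ by replacing each of its one or three factors $x$ by $\sum_Fx_F^\emptyset$.

**Lemma 5.** Every graph of $e'$ is obtained from a graph $G$ of $e$ by adding

- an edge $c_F$ from the first to the second end of every arc piece of type $F$, and
- at every vertex $w$, a loop $c_\Lambda$ with $\Lambda\supseteq W(w,w)$.

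*Proof.* Only the inclusion needs proof. We show from the root downwards that an arc with ends $u,v$ receives a superscript $K\supseteq W(v,u)$, and that a test at $w$ has $\Lambda\supseteq W(w,w)$.

This holds for the children of the root by (G1). It passes directly to the children of $p\cap q$ and of $1\cap p$.

Consider a chain with ends $u,v$, superscript $K$ and children $x_1,\dots,x_n$. Let $x_i$ carry the letter $(U,x_i,E,V)$.

Suppose $x_i$ is an arc with ends $u',v'$. By (G1) and (G2), a walk from $v'$ to $u'$ begins with a traversal of $x_{i+1}\cdots x_n$. The rest of the walk ends with a traversal of $x_1\cdots x_{i-1}$. Between these it leads from $v$ to $u$. Its value therefore lies in $VKU$.

Suppose $x_i$ is a test at $w$. Cut a closed walk at $w$ at all its visits to $w$. Each segment either stays in $x_i$ or has the three-part form just described. So $W(w,w)\subseteq(E\cup VKU)^*$. ∎

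**Lemma 6.** For every arc or test $x$:

(a) $\vdash x=\sum_Fx_F$ and $\vdash x_F\le[F]$.

(b) If $\vdash k\le[K]$, then $\vdash\rho_k(x_F)\le\sigma(x_F^K)$.

(c) $\vdash x_F\le\sigma(x_F^\emptyset)$.

Consequently $\vdash e\le\sigma(e')$.

*Proof.* Each part is an induction on $x$.

(a) The cases in the table follow from distributivity and (2). For a chain, substitute $\sum_Ey_E$ for each letter $y$. Viewed as a regular expression in the symbols $y_E$, the result has the same language as $\sum_Fx_F$. Kozen's theorem gives the equality, and Lemma 4 gives the bound.

(b) We always have $\vdash\rho_k(d)\le d$. So (a) supplies the conjunct $\sigma(c_F)=[F]$ for arcs. Letters and intersections of arcs are then immediate.

For a test, the clause $\rho_k(1)=1\cap k$ gives
$$\vdash\rho_k(x_F)\le x_F\cap k\le1\cap[F]\cap[K]\le[\Lambda].$$
This settles $x=1$. For $x=1\cap p$, we finish with (Rot) and the induction hypothesis:
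$$\vdash1\cap[\Lambda]\cap p_E\le\rho_{[\Lambda]}(p_E)\le\sigma(p_E^\Lambda).\tag{3}$$

For a chain with $r_F\ne0$, let $\eta$ be the substitution $(U,y,E,V)\mapsto y_E$. Unfold the definition of $\rho_k$ through $r_F$. Each occurrence of $1$ becomes a term below $1$. Each occurrence of a letter $\xi=(U,y,E,V)$ becomes $\rho_{k'}(y_E)$, where
$$\vdash k'=\eta(v)\,k\,\eta(u)$$
for some $0$-free regular expressions $u,v$ such that every word of $u\xi v$ is a word of $r_F$.

To find $u$ and $v$, start with $(u,v)=(1,1)$ and descend to the occurrence. A sum leaves the pair unchanged. The two factors of $r_1r_2$ receive $(u,r_2v)$ and $(ur_1,v)$. The body of $r_1^*$ receives $(ur_1^*,r_1^*v)$.

Being $0$-free, both $u$ and $v$ have nonempty languages. By the definition of $r_F$, the types along every word of $u$ therefore multiply to $U$, and those along every word of $v$ multiply to $V$. Lemma 4 and (a) give
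$$\vdash k'\le[V][K][U]\le[VKU].$$
The induction hypothesis now gives $\vdash\rho_{k'}(y_E)\le\sigma(y_E^{VKU})$. Conclude by monotonicity.

(c) For a test, $\vdash x_F\le1\cap[F]\le[F^*]$, and (3) applies with $\Lambda=F^*$. For an arc, use (a) and the induction hypothesis, noting that $V\emptyset U=\emptyset$. ∎

### 3.4 Completeness

Suppose $\models e\le f$. We prove $\vdash e\le f$ by induction on the number of intersections in $f$, for all $e$ and all alphabets at once. By Lemma 2 and soundness, we may assume that $e$ is $t$ or $tpt'$.

**No intersection.** Choose $\mu$ recognising the language of $f$. By Lemma 6(a), $e$ is a sum of terms $d=t_{F_1}p_{F_2}t'_{F_3}$, or of terms $d=t_{F_1}$. Each satisfies $\vdash d\le[F]$, where $F$ is the product of its subscripts.

If $d$ has no graph, it is provably $0$. Otherwise take one of its graphs. This is a graph of $e$, so it has a walk from input to output labelled by a word of $f$. The value $s$ of that walk lies in $F$. Hence $\vdash d\le[F]\le A_s\le f$.

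**Inductive step.** Choose a subterm occurrence $f_1\cap f_2$ of $f$ in which $f_1,f_2$ are regular expressions. Choose $\mu$ recognising both their languages $L_1,L_2$.

Let $h$ be a regular expression for the words $c_{R_1}\cdots c_{R_n}$ such that $R_1\cdots R_n$ meets both $\mu(L_1)$ and $\mu(L_2)$. Lemma 4 gives $\vdash\sigma(h)\le f_1\cap f_2$. Let $f'$ be $f$ with the chosen occurrence replaced by $h$. Then $\vdash\sigma(f')\le f$.

We claim that $\models e'\le f'$. Let $G'$ be a graph of $e'$, obtained from $G$ as in Lemma 5, and suppose $(u,v)\in(f_1\cap f_2)^G$. Synchronise the two witnessing walks by Lemma 3. For each pair of corresponding segments, $G'$ has an edge $c_R$ with the same ends such that $R$ contains the values of both segments. These edges spell a word of $h$.

Thus $(f_1\cap f_2)^G\subseteq h^{G'}$, and so $f^G\subseteq f'^{\,G'}$. This proves the claim.

Since $f'$ has fewer intersections than $f$, we get $\vdash e'\le f'$. Substituting and using Lemma 6,
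$$\vdash e\le\sigma(e')\le\sigma(f')\le f.$$
This proves Theorem A, and with it Theorem C(1). ∎

## 4. Proof of Theorem B

Fix a nonprincipal ultrafilter on the positive integers. Let $\mathbf N$ be the corresponding ultrapower of $\mathbb N$, and let $\omega\in\mathbf N$ be the class of $(2m+1)_m$.

We construct algebras that almost all violate a valid inequation, but whose ultraproduct is isomorphic to a relational algebra. By Łoś's theorem, any finite set of sound sentences holds in almost all of them, and is therefore incomplete. The algebras have $\top$ and the violated inequations do not use it, so signatures with and without $\top$ are both covered.

### 4.1 Without converse

Put $F(x)=z\cap ax$. For $m\ge1$, the inequation
$$1\cap sF^m(b)\ \le\ sF^m\bigl((1\cap bsa^m)\,b\bigr)\tag{4}$$
is valid, because the source of the $b$-edge on the left lies on a cycle labelled $bsa^m$.

**A pattern graph.** Define a directed graph $P$ with two components.

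- The *open* component has vertices $i\in\mathbf N$ and a hub $h$.
- The *closed* component has a hub $\bar h$, and a vertex $\bar i$ for every $i\in\mathbf N$ that is not a standard odd number.

The vertices $i$ and $\bar i$ have *level* $i$. There is an edge $p\to p'$ when $p,p'$ lie in the same component and either one of them is a hub or $\mathrm{level}(p)\le\mathrm{level}(p')+2$.

**A generic structure.** A *configuration* consists of disjoint sets $U,O$, a subset $T\subseteq U$, an equivalence $\sim$ on $U$, a reflexive relation $a\subseteq{\sim}$, and a labelling $\lambda:U\times O\to P$. For all $x\in O$ we require:

1. $\lambda(u,x)\ne1$ if $u\in T$, and $\lambda(u,x)\ne\bar0$ if $u\notin T$;
2. if $u\sim u'$, then $\lambda(u,x)$ and $\lambda(u',x)$ lie in the same component;
3. if $u\,a\,u'$, then $\lambda(u,x)\to\lambda(u',x)$.

Any one-point extension of a subconfiguration on at most two points extends to the whole configuration. To see this, add no further $a$-edges and close $\sim$ transitively. Then use hubs for all missing labels, taking the component forced by condition 2, or the open one if none is forced.

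By transfinite iteration, there is a configuration that realises every one-point extension of each of its subsets of size at most two. Fix one.

**A family of relations.** Let $t$ be the identity on $T$. Write $\delta$ for inequality on either sort, and $\top$ for the full relation between any two sorts. For $i\in\mathbf N\cup\{\infty\}$, with $\infty+2=\infty$, define
$$y_i=\{(u,x):\lambda(u,x)\text{ is a non-hub of level}\le i\},$$
$$y_i^+=y_i\cup\{(u,x):\lambda(u,x)\text{ is a hub}\}.$$
Thus $y_\infty^+=\top$. Define also
$$s=\{(x,u):\lambda(u,x)\in\{\bar\omega,\bar h\}\},\qquad c=\{(x,u):\lambda(u,x)\text{ is closed}\},$$
$$D=\{(u,u'):u\in T\text{ or }u\not\sim u'\}.$$

Let $\mathcal S$ consist of the empty relation of each type and the following relations, where $\tau,\tau'\in\{1_U,t\}$:

- $O\to O$: $\ 1_O,\ \delta,\ \top$;
- $U\to O$: $\ \tau y_i,\ \tau y_i^+$;
- $O\to U$: $\ s\tau,\ c\tau,\ \top\tau$;
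- $U\to U$: $\ \tau,\ \tau R\tau',\ \tau(R\cap\delta)\tau'$, for $R\in\{a,\sim,D,\top\}$.

The only coincidences in type $U\to O$ are $ty_0=ty_1$ and $ty_0^+=ty_1^+$. The family is closed under intersection: indices combine by minimum, $s\subseteq c$, and $D\cap R=tR$ whenever $R\subseteq{\sim}$.

It is also closed under composition. Outer tests carry over, so only the following products need computing. The products through $U$, with the row factor first, are:

| | $a$ or $\sim$ | $D$ or $\top$ | $y_i$ | $y_i^+$ |
|---|---|---|---|---|
| $a$ | $\sim$ | $\top$ | $y_{i+2}^+$ | $\top$ |
| $\sim$ | $\sim$ | $\top$ | $\top$ | $\top$ |
| $D$ | $D$ | $\top$ | $\top$ | $\top$ |
| $s$ | $c$ | $\top$ | $\delta$ if $i<\omega$, else $\top$ | $\top$ |
| $c$ | $c$ | $\top$ | $\top$ | $\top$ |
| $\top$ | $\top$ | $\top$ | $\top$ | $\top$ |

The upper bounds follow from the definitions and conditions 2 and 3. For the lower bounds, take a new midpoint. Except for $ay_i$, its labels can be chosen among the hubs and $0,\bar0,\bar\omega$.

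For $ay_i$, use the label $i$ or $\bar i$, or a sufficiently large even level if $i=\infty$. If $i$ is standard odd, use $\overline{i-1}$ in the closed component. This suffices because level $i+2$ is absent there too.

These midpoints can all be chosen in $T$, except when the label $1$ is needed in $ay_1$. Hence intersecting a factor of type $U\to U$ with $\delta$ does not change a product. Neither does inserting $t$ between the factors, with the single exception
$$ay_1=y_3^+,\qquad aty_1=y_2^+.$$

Through $O$, the product of $\delta$ or $\top$ with any of $\delta,\top,y_i,y_i^+,s,c$ is $\top$. The remaining products are
$$y_0c=y_1c=D,\qquad y_ic=\top\ \ (i\ge2),\qquad y_i^+c=y_i^+s=\top,$$
$$y_is=y_ic\cap\delta\ \ (i<\omega),\qquad y_is=\top\ \ (i\ge\omega).$$
To check these on distinct points $u,u'$, use the label $\bar h$ at $u'$. If $u\not\sim u'$, use $0$ at $u$. If $u\sim u'$, the label at $u$ must be closed. The only closed vertex of level at most $1$ is $\bar0$, which requires $u\in T$, whereas $\bar2$ and $\bar h$ are always permitted. On the diagonal, a single label must satisfy both factors.

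**Passing to standard indices.** This description of $\mathcal S$ uses only finitely many fixed elements, the order on indices, the map $i\mapsto i+2$, and comparison with $\omega$. It does not mention standardness.

Let $\mathcal S_m$ be the abstract typed algebra given by the same description, with indices in $\mathbb N\cup\{\infty\}$ and with $2m+1$ in place of $\omega$. Then $\mathcal S$ is the ultraproduct of the $\mathcal S_m$. In particular, composition is associative and monotone in almost all $\mathcal S_m$.

In such an $\mathcal S_m$, put $b=y_1$ and $z=y_\infty$. Then $F^m(b)=y_{2m+1}$, so the left side of (4) is $1_O$. On the other hand,
$$1\cap bsa^m=1\cap y_1c=1\cap D=t,\qquad F^m(tb)=y_{2m}.$$
The right side of (4) is therefore $\delta$, and (4) fails.

**Adding sum and star.** Let $\mathcal S_0$ be the finite set of all elements not of type $U\to O$, together with $\top$ and $t\top$ of that type. Put $N=2|\mathcal S_0|+1$.

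Every product in $\mathcal S$ with a nonempty value equals the product of a subsequence of at most $N$ factors. Indeed, in a shortest such subsequence all prefix products are distinct. Of any two consecutive ones, at least one lies in $\mathcal S_0$, by the rules for products through $O$.

Let $\mathcal D(\mathcal S)$ be the algebra of downward closed sets of nonempty elements of $\mathcal S$. Its lattice operations and bounds are those of sets, and its unit is $\{1_O,1_U,t\}$. The product $XY$ consists of the nonempty elements below some $RR'$ with $R\in X$ and $R'\in Y$. Put $X^*=(1+X)^N$.

Define $\mathcal D(\mathcal S_m)$ in the same way. Principal down-sets show that it violates (4) for almost all $m$.

The ultraproduct of the $\mathcal D(\mathcal S_m)$ embeds in $\mathcal D(\mathcal S)$. Send $(X_m)_m$ to the set of all $(R_m)_m$ with $R_m\in X_m$ almost everywhere, and apply Łoś's theorem.

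It remains to represent $\mathcal D(\mathcal S)$. Take a set $I$ at least as large as $(U\cup O)^2$. On $U^I\sqcup O^I$, send $X$ to $\bigcup_{R\in X}R^I$, where $R^I$ acts coordinatewise. This preserves all star-free operations, and it preserves star by the choice of $N$. It is injective, because a pair of tuples enumerating $R$ belongs to $(R')^I$ only if $R\subseteq R'$. ∎

### 4.2 With converse

We use a variant of the rainbow construction of Hodkinson and Mikulás [11], in which star is trivial.

Given $n$, take the following colours: yellow, white, black, green $g_i$ for $0\le i\le n$, grey $q_{ij}$ for $0\le i,j\le n$, and red $r_k$ for $k\ge1$. A triangle is *forbidden* if its sides are:

1. two greens, and a colour that is neither white nor red;
2. two yellows, and a colour that is neither black nor red;
3. $g_i,g_j,r_k$, where either $|i-j|=1$ and $k>1$, or $\{i,j\}=\{0,n\}$ and $k\le n$;
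4. three reds whose indices violate the triangle inequality;
5. $g_l$, yellow and $q_{ij}$, with $l\notin\{i,j\}$.

Let $B_n$ be the powerset of the set consisting of the colours and a neutral symbol $1$. The product of colours $c,d$ consists of the colours completing an allowed triangle with them, together with $1$ if $c=d$. Products of sets are taken elementwise. Converse is the identity map. Let $X^*$ be $\{1\}$ if $X\subseteq\{1\}$, and $\top$ otherwise.

Put $h_{ij}=a_i^\circ a_j\cap bb^\circ$, and define $f_1=h_{01}$ and $f_{j+1}=h_{0,j+1}\cap f_jh_{j,j+1}$. The inequation
$$a_0b\cap\dots\cap a_nb\le a_0f_nb$$
is valid, since the $i$th and $j$th midpoints on the left are related by $h_{ij}$.

It fails in $B_n$ when $a_i=g_i$ and $b$ is yellow. The left side contains white. Rules 1–4 give $f_j\subseteq\{r_1,\dots,r_j\}$ by induction, and rule 3 then gives $f_n=\emptyset$.

As before, the ultraproduct of the $B_{2m+1}$ embeds in $B_\omega$, defined with indices in $\mathbf N$. We represent $B_\omega$ by a complete edge-coloured graph with three properties:

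- it has no forbidden triangle;
- every colour occurs at every vertex;
- over every edge, every allowed triangle occurs in both orientations.

Sending a set of colours to the corresponding set of pairs, and $1$ to the diagonal, then gives an embedding for the star-free operations. It also preserves star. Indeed, the square of any colour contains white or black, and both of these have square $\top$.

Put $\phi(i)=i$ for standard $i$, and $\phi(i)=i+1$ otherwise. For $i\ne j$, put $r(i,j)=r_{|\phi(i)-\phi(j)|}$. The triangle $g_i,g_j,r(i,j)$ is always allowed.

Call $v$ an *$i$-apex* of $(x,y)$ if $xv$ is $g_i$ and $vy$ is yellow. Starting from one vertex, we maintain the following invariant for every ordered edge:

> Either it has an $i$-apex for every $i$ allowed by its colour, or any two of its apexes have distinct indices $i,j$ and are joined by $r(i,j)$.

Add a missing witness $v$, with prescribed colours on $xv$ and $yv$. For each other vertex $u$, colour $uv$ by the first applicable rule.

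- If $u,v$ are $i$- and $j$-apexes of the same pair $(x,y)$ or $(y,x)$, use $r(i,j)$. Here $i\ne j$, since the witness was missing.
- If $x,y$ are $i$- and $j$-apexes of the same pair $(u,v)$ or $(v,u)$, use $q_{ij}$.
- If $x$ or $y$ has yellow edges to both $u$ and $v$, use black.
- Otherwise use white.

The triangles $xuv$ and $yuv$ are allowed. For the third rule, note that two yellow edges at one of $x,y$ and two green edges at the other would fall under the first rule.

A triangle $uu'v$ could be forbidden only if all its sides were red. In that case $u,u',v$ are apexes of an edge that lacked a witness. By the invariant, the three indices are distances between values of $\phi$, so the triangle is allowed.

The invariant is preserved. An old edge can gain an apex only if it is $(x,y)$ or $(y,x)$, and the first rule handles this. A new edge can have only $x,y$ as apexes. If it has both, the second rule establishes the first alternative of the invariant.

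To add a missing colour at a single vertex $x$, use just the last two rules. The invariant passes to unions of chains, so transfinite iteration gives the required graph. This completes the proof of Theorem B. ∎

## 5. Proof of Theorem C(2)

We first prove that induction is complete for existential positive logic with transitive closure. We then interpret this logic in KAl using pairing. The first step uses the Feferman–Vaught composition method, which Gheerbrant and ten Cate [10] used for completeness theorems on finite trees.

### 5.1 Completeness of positive induction

*Positive formulas* are built from atoms and equalities by finite conjunctions, finite disjunctions and $\exists$.

Start with a finite set $\Sigma$ of binary relation symbols. Repeatedly add a symbol $T_\beta(\bar x,u,v)$ for every positive formula $\beta(\bar x,u,v)$. We write it $\beta^*(u,v)$, suppressing the parameters $\bar x$, which may be instantiated by arbitrary variables. In a *standard* structure, $\beta^*$ is the reflexive-transitive closure of $\beta$ for each value of the parameters.

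Read $\varphi\Rightarrow\psi$ as a universally quantified implication. The *derivable* implications between positive formulas form the least set that is closed under first-order consequence and satisfies:

- **(I1)** $u=v\Rightarrow\beta^*(u,v)$, and $\beta^*(u,v)\wedge\beta(v,w)\Rightarrow\beta^*(u,w)$.
- **(I2)** From $\iota(u)\wedge\beta(u,v)\Rightarrow\iota(v)$ infer $\iota(u)\wedge\beta^*(u,v)\Rightarrow\iota(v)$, provided $u,v$ are not parameters of $\iota$ or $\beta$.

These rules are sound for standard structures.

**Theorem 7.** Every implication between positive formulas that holds in all standard structures is derivable.

Taking $\iota(u)=\beta^*(s,u)$ in (I2) gives transitivity of $\beta^*$. Taking $\iota(u)=\chi\wedge\gamma^*(s,u)$ gives *monotonicity*: from $\chi\wedge\beta(u,v)\Rightarrow\gamma(u,v)$ infer $\chi\wedge\beta^*(u,v)\Rightarrow\gamma^*(u,v)$. Here $u,v$ must be neither parameters nor free in $\chi$.

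Formulas of *rank* $0$ are $\wedge,\vee$-combinations of $\Sigma$-atoms and equalities. Formulas of rank $r+1$ are such combinations of rank-$r$ formulas and *path formulas*
$$\exists uv\,\bigl(\alpha(u)\wedge\beta^*(u,v)\wedge\gamma(v)\bigr),$$
where $\alpha,\beta,\gamma$ have rank $r$ and their parameters differ from $u,v$.

Path formulas express both $\exists u\,\alpha$ and $\beta^*(s,s')$. Monotonicity and induction therefore give two facts.

- Every positive formula is derivably equivalent to a formula with a rank.
- For each $r$ and each finite set $V$ of free variables, there are finitely many rank-$r$ formulas up to derivable equivalence.

For a standard structure $M$ and an assignment $\nu:V\to M$, let $\theta_r(M,\nu)$ be the conjunction of representatives of the rank-$r$ formulas true under $\nu$. It has rank $r$ and derives each of those formulas. Up to equivalence, it commutes with renaming variables.

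Given assignments $\nu_i:V_i\to M_i$ for $i=1,2$, their *amalgam* $(M,\nu)$ is the disjoint union with $\nu_1(x)$ and $\nu_2(x)$ identified for all $x\in V_1\cap V_2$.

**Lemma 8.** $\theta_r(M_1,\nu_1)\wedge\theta_r(M_2,\nu_2)\Rightarrow\theta_r(M,\nu)$.

*Proof.* Use induction on $r$, and call the left side $\Theta$. An equality or $\Sigma$-atom true in the amalgam follows, by equality reasoning, from those true in the two parts. Formulas of lower rank are covered by the induction hypothesis.

It remains to derive a true path formula. Let $m_0,\dots,m_n$ be a witnessing path. Choose a representative of each $m_j$ in one of the parts, and call that part its *side*. Take $u,v$ fresh. If $m_j$ is on side $i$, put
$$\tau_j(u)=\theta_{r-1}(M_i,\nu_i[u\mapsto m_j]).$$
If $m_{j+1}$ is on the same side, also put
$$\epsilon_j(u,v)=\theta_{r-1}(M_i,\nu_i[u\mapsto m_j,v\mapsto m_{j+1}]).$$

Adding a fresh variable to one side does not change the amalgamated structure. So the induction hypothesis gives the following implications, each under the extra assumption $\Theta$:

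- $\tau_0(u)\Rightarrow\alpha(u)$ and $\tau_n(v)\Rightarrow\gamma(v)$;
- $\epsilon_j(u,v)\Rightarrow\beta(u,v)$, for a step within one side;
- $\tau_j(u)\wedge\tau_{j+1}(v)\Rightarrow\beta(u,v)$, for a step between the sides.

Let $m_j,\dots,m_k$ be a maximal block on one side, and put $\epsilon=\epsilon_j\vee\dots\vee\epsilon_{k-1}$. The rank-$r$ formula
$$\exists uv\,\bigl(\tau_j(u)\wedge\epsilon^*(u,v)\wedge\tau_k(v)\bigr)$$
is true on that side, so it follows from $\Theta$. By monotonicity we may replace $\epsilon^*$ by $\beta^*$.

Join consecutive blocks using the third implication, (I1) and transitivity. The first two implications then give the path formula. ∎

*Proof of Theorem 7.* Call $\varphi$ *good* if, for every $r$ and every finite nonempty $V$ containing its free variables,
$$\varphi\Rightarrow\bigvee\{\theta_r(M,\nu)\;:\;M\text{ standard},\ \nu:V\to M,\ M,\nu\models\varphi\}.\tag{5}$$
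The disjunction is finite. If $\varphi$ entails a formula $\psi$ of rank $r$, and $V$ also contains the free variables of $\psi$, then every disjunct derives $\psi$. It therefore suffices to show that every formula is good. We use induction on the nesting of closures, and then on the formula.

*A $\Sigma$-atom, an equality, or truth.* Take the structure generated by $V$ subject only to this fact. All its elements are named by variables. The fact thus derives every formula true in that structure, by induction on rank, naming the witnesses and using (I1).

*Disjunction* is immediate.

*Conjunction* follows from Lemma 8. The amalgam of a model of each conjunct satisfies both, since homomorphisms preserve positive formulas.

*Existential quantification* follows from $\theta_r(M,\nu)\Rightarrow\theta_r(M,\nu|_V)$, where $\nu$ has one additional variable.

*Closure.* Let $V$ contain $s$ and the parameters of $\beta$, and take $u,v\notin V$. Let $\iota(u)$ be the right side of (5) for $\beta^*(s,u)$ and $V\cup\{u\}$. Equalities are good, so $u=s\Rightarrow\iota(u)$.

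Amalgamate a model of $\beta^*(s,u)$ and a model of $\beta(u,v)$ along $V\cup\{u\}$. The result satisfies $\beta^*(s,v)$. Using the goodness of $\beta$ and Lemma 8, and then forgetting $u$, we obtain
$$\iota(u)\wedge\beta(u,v)\Rightarrow\iota(v).$$
By (I2), $\beta^*(s,u)\Rightarrow\iota(u)$, so $\beta^*(s,u)$ is good. Finally, an arbitrary $\beta^*(s,s')$ is equivalent to $\exists u\,(\beta^*(s,u)\wedge u=s')$. ∎

### 5.2 Interpretation by pairing

Let $K$ be the countable algebra of full terms over $\Sigma\cup\{\mathsf p,\mathsf q\}$, modulo derivability from (P) in KAl. As in [17], the letters in the hypotheses are treated as constants.

A *representation* is a map $h$ from $K$ to the relations on a nonempty set that preserves all operations except possibly star. The next lemma is the positive form of Tarski's representation theorem [19]; see also [9].

**Lemma 9.** If $k\not\le k'$ in $K$, some representation has $h(k)\not\subseteq h(k')$.

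*Proof.* Call $f\in K$ a *map* if $f^\circ f\le1\le ff^\circ$. For maps $f,g$, put $[f,x,g]=1\cap fxg^\circ$. By the modular law, $x\mapsto[f,x,g]$ is a bounded lattice homomorphism into the elements below $1$. Moreover,
$$[f,1,f]=1,\qquad[f,x^\circ,g]=[g,x,f],\qquad[f,x,g]\cap[g,y,l]\le[f,xy,l].$$
For $t\le1$, put $t^\sharp=[\mathsf p,t,\mathsf p]$. Then $[f,x,g]^\sharp=[\mathsf pf,x,\mathsf pg]$. Since $\mathsf p^\circ\mathsf q=\top$, the modular law also gives
$$x=\mathsf p^\circ[\mathsf p,x,\mathsf q]\,\mathsf q.\tag{6}$$

For $t,t'\le1$, we claim that
$$t^\sharp\cap[\mathsf pf,x,\mathsf q]\cap[\mathsf q,y,\mathsf pl]\le t'^\sharp\quad\text{implies}\quad t\cap[f,xy,l]\le t'.\tag{7}$$
Put $w=t(fx\cap ly^\circ)$. The element $[\mathsf p,w,\mathsf q]$ lies below the triple intersection, so (6) gives $w\le t'\top$. The modular law then gives
$$t\cap[f,xy,l]\le1\cap w\top\le1\cap t'\top=t'.$$
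Taking $x=y=\top$ in (7) shows that $\sharp$ is injective.

Let $L$ be the direct limit of the lattice below $1$ along $\sharp$. Let $X$ be the direct limit of the set of maps along $f\mapsto\mathsf pf$. The brackets induce a function $X\times K\times X\to L$.

Construct a decreasing sequence $t_n$ and an increasing sequence $t'_n$ in $L$, with $t_n\not\le t'_n$. By (6), we can start with $[\mathsf p,k,\mathsf q]$ and $[\mathsf p,k',\mathsf q]$. Perform each of the following countably many tasks infinitely often.

- Given an element of $L$, intersect $t_n$ with it or add it to $t'_n$. By distributivity, one choice preserves $t_n\not\le t'_n$.
- If $t_n\le[f,xy,l]$, intersect $t_n$ with $[f,x,g]\cap[g,y,l]$ for some $g\in X$. By (7), we may take $g=\mathsf q$ at the stage following one that contains all the data.

The $t_n$ generate a prime filter. Let $h(x)$ relate $f$ to $g$ when $[f,x,g]$ belongs to this filter. Factoring $X$ by the equivalence $h(1)$ gives the required representation. ∎

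View each representation as a structure with one relation for every element of $K$. Put $s_i=\mathsf q^i\mathsf p$. A point $c$ *codes* $(m_0,\dots,m_{n-1})$ if $s_i(c,m_i)$ holds for all $i<n$. By (P), every point codes exactly one $n$-tuple, and every tuple has a code.

**Definability.** Every positive formula $\varphi(x_0,x_1)$ over $K$ is defined by a single element of $K$, uniformly in all representations.

To see this, suppose its variables are among $x_0,\dots,x_{n-1}$. We build an element $d\le1$ selecting the codes of satisfying assignments. For an atom $k(x_i,x_j)$, use $1\cap s_iks_j^\circ$. For conjunction and disjunction, use $\cap$ and $+$. For $\exists x_i$, replace $d$ by
$$1\cap\Bigl(\bigcap_{j\ne i}s_js_j^\circ\Bigr)d\,\top.$$
Then $s_0^\circ ds_1$ defines $\varphi$.

**Closures.** We interpret each $T_\beta$ recursively by a positive formula over $K$. Choose $b\in K$ relating the codes of $(\bar x,u)$ to the codes of $(\bar x,v)$ exactly when $\beta(\bar x,u,v)$ holds, and relating no other pairs. Let $T_\beta(\bar x,u,v)$ say that $b^*$ relates some code of $(\bar x,u)$ to some code of $(\bar x,v)$. Then (I1) follows from $1+b^*b\le b^*$.

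Suppose the premise of (I2) holds in all representations, where $\iota$ is any positive formula over $K$. Let $\bar y$ be the parameters of $\beta$, and let $\bar z$ list these together with the parameters of $\iota$. Choose $j\in K$ defining
$$\exists\bar z\,u\ \bigl(c\text{ codes }\bar z\ \wedge\ c'\text{ codes }(\bar y,u)\ \wedge\ \iota(u)\bigr).$$
The premise gives $h(jb)\subseteq h(j)$ for all $h$. By Lemma 9, $jb\le j$. Star induction gives $jb^*\le j$, which yields the conclusion of (I2).

Thus every derivable implication holds in all representations.

**Completeness.** Translate a term $e$ over $\Sigma$ into a positive formula $\varphi_e(u,v)$ in the usual way. We show by induction that $\varphi_e$ defines $h(e)$ in every representation.

Only star needs an argument. Rule (I2) with $\iota(u)=e^*(s,u)$ shows that $\varphi_e^*$ is contained in $h(e^*)$. Conversely, let $k\in K$ define $\varphi_e^*$. By (I1) and Lemma 9, $1+ke\le k$, so $e^*\le k$.

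If $\models e\le f$, Theorem 7 gives $\varphi_e\Rightarrow\varphi_f$. Hence $h(e)\subseteq h(f)$ for all $h$, and $e\le f$ in $K$ by Lemma 9.

**Soundness.** Every infinite set carries functions satisfying (P). So a derivable inequation without $\mathsf p,\mathsf q$ holds in all infinite structures. A finite structure is a retract of the infinite one obtained by adding isolated points. Terms are preserved by homomorphisms, so the inequation holds in finite structures too. This proves Theorem C(2). ∎

## 6. Two further results

The first extends the results of [17] on tests with converse, and on tests with the full relation, to all positive operations at once. It uses Cohen's method for eliminating hypotheses $z=0$ [5].

**Corollary 10.** Let $H$ consist of a hypothesis $z=0$ and, for finitely many pairs of test letters, the hypotheses $b+\bar b=1$ and $b\bar b=0$. Theorems A and C remain true for validity under $H$ and derivability from $H$, where $z$ is a term of the kind considered in each theorem.

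*Proof.* Put $\tau=1\cap\bigcap_b(b+\bar b)$ and $z'=z+\sum_bb\bar b$. Define $\hat d$ by relativising a term $d$ to $\tau$:

- a test letter $b$ becomes $\tau\cap b$, and any other letter $a$ becomes $\tau a\tau$;
- $1$ becomes $\tau$, and $\top$ becomes $\tau\top\tau$;
- $d^*$ becomes $\tau\hat d^{\,*}$, and the other operations are unchanged.

Then $H$ proves $\hat d=d$.

Suppose $e\le f$ is valid under $H$. Restrict any structure to the points satisfying $\tau$, and restrict its test letters to the diagonal. The result either satisfies $H$ or makes $z'$ nonempty. Therefore
$$\models\hat e\le\hat f+\top\,\widehat{z'}\,\top.$$
For lattice terms, $\Sigma^*$ can replace $\top$, because every vertex in a graph of $\hat e$ lies on a walk from input to output. Apply completeness and then $H$. Soundness is as before; in Theorem C(2), pass to an infinite structure by taking infinitely many disjoint copies. ∎

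The second shows that combining the known theory of star with the known theory of the other operations is not enough.

**Proposition 11.** (M) does not follow from KA together with all star-free first-order sentences true in relational algebras.

*Proof.* Identify a subset of the group $\mathbb Q\times\mathbb Z$ with the relation of translation by its elements. Consider the empty set and the sets
$$\{(h,n):|n|\le r_{\operatorname{sgn}h}\},\qquad r_-,r_0,r_+\in\mathbb N\cup\{\pm\infty\},$$
subject to two conditions: $r_0\ge0$, and $r_0=\infty$ whenever $r_-$ or $r_+$ is $\infty$. This family is closed under all star-free operations.

Put $E=\{0\}\times\mathbb Z$. Define $X^*$ as the monoid generated by $X\cup E$ if $X$ has a positive radius, and as the monoid generated by $X$ otherwise.

The unfolding axiom is clear, and composition is commutative. For star induction, it suffices to show that $XZ\subseteq Z$ implies $EZ\subseteq Z$ when $Z\ne\emptyset$ and $r_\epsilon(X)>0$ for some sign $\epsilon$.

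The inclusion gives $r_\pm(Z)\ge r_\epsilon(X)+r_\pm(Z)$, so both of these radii are $\pm\infty$. If $\epsilon=0$, the same argument gives $r_0(Z)=\infty$. Otherwise $X\subseteq Z$ gives $r_\epsilon(Z)=\infty$, and again $r_0(Z)=\infty$. Hence $EZ=Z$, and the family is a Kleene algebra.

Let $x$ have radii $(r_-,r_0,r_+)=(-\infty,0,1)$, and let $y=x^*$. The left side of (M) is $E$, and the right side is $\{(0,0)\}$. ∎

**Scope.** Theorem B concerns axioms that are true in relational algebras, as those of [6, 12] are. It does not address rules that are merely admissible. For full terms, we have not given an explicit axiomatisation without auxiliary letters. By Theorem B, any sound one must be infinite.
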